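\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Pp}{\mathbb P}
\newcommand{\chif}{\chi^*_{\mathrm{maj}}}
\title{Fractional majority coloring of digraphs:\\a short proof by recoloring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The fractional majority coloring number of a digraph is the least total weight of a fractional cover of its vertices by sets in which no member has more than half of its outneighbors. Ben-Ameur and Maddaloni proved that this number is at most \(523/140<3.736\) for every finite loopless digraph. We give a short proof of their theorem, with the smaller constant \(32/9<3.556\). The proof applies one round of recoloring to a random two-coloring. It needs no cycle packing, no binomial estimate and no distinction between outdegrees: the only quantity that depends on the outdegree appears twice, with opposite signs, and cancels.
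\end{abstract}

\section{Introduction}
In a majority coloring of a digraph, no vertex shares its color with more than half of its outneighbors. Kreutzer, Oum, Seymour, van der Zypen and Wood~\cite{KOSZW} showed that four colors are always enough, and conjectured the same for three. The list version of their theorem is due to Anholcer, Bosek and Grytczuk~\cite{ABG}. Proportions other than one half were treated by Gir\~ao, Kittipassorn and Popielarz~\cite{GKP} and by Knox and \v{S}\'amal~\cite{KS}. Anastos, Lamaison, Steiner and Szab\'o~\cite{ALSS} confirmed the conjecture for several classes of sparse digraphs, and Anastos, Cooley, Kang and Kwan~\cite{ACKK} showed that it holds with high probability for random digraphs.

This note concerns the fractional relaxation proposed in~\cite{KOSZW}. Call a set \(S\) of vertices \emph{majority-stable} if no vertex of \(S\) has more than half of its outneighbors in \(S\). A \emph{fractional majority coloring} of \(D\) puts nonnegative weights on the majority-stable sets so that the sets containing any given vertex have total weight at least one. The least possible sum of all the weights is denoted by \(\chif(D)\). The directed triangle has value three. The upper bound of four was first lowered to \(3.9602\) in~\cite{ALSS}, and then to \(523/140\) by Ben-Ameur and Maddaloni~\cite[Theorem~1]{BM}. The latter proof packs disjoint directed cycles, samples exclusively from the pairs of random matchings on them, compares the resulting tails with binomial tails, minimizes over all outdegrees, and finally corrects for the vertices outside the cycles.

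Like both earlier proofs, ours draws a random set and deletes the vertices that violate the majority condition; this principle comes from~\cite{ALSS}. As in~\cite{BM}, we finish by mixing several majority-stable sets. Improving a random two-coloring by recoloring is also an old idea, used by Beck~\cite{Beck} and by Radhakrishnan and Srinivasan~\cite{RS} for hypergraphs, and by Shearer~\cite{Shearer} for cuts. The rules closest to ours are the lazy minority dynamics of~\cite{ACKK}, in which random batches of vertices react to their neighbors, and the rule of~\cite{ALSS} by which a vertex of outdegree one reacts to its outneighbor. The contributions here are a rule that can be analyzed in any digraph by switching the color of one vertex, and the cancellation that makes tail estimates unnecessary.

\begin{theorem}\label{thm:general}
For every finite loopless digraph \(D\),
\[
\chif(D)\le\frac{32}{9}<\frac{523}{140}.
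\]
\end{theorem}

We color the vertices red and blue at random and freeze most of them. An unfrozen vertex takes the opposite color whenever the frozen vertices of one color make up a majority of its outneighborhood. If such a majority is likely at \(v\), then \(v\) gains from the recoloring. If it is unlikely, then \(v\) is seldom deleted from the set of frozen red vertices. One fixed mixture balances the two effects at every vertex.

Throughout, \(D\) has vertex set \(V\) and may contain opposite arcs. We write \(N^+(v)\) for the outneighborhood of \(v\) and \(d(v)\) for its size, which may be zero.

\section{The random construction}\label{sec:construction}
\subsection{From an arbitrary set to a majority-stable set}
For \(X\subseteq V\), put
\[
M(X)=\{v\in V:|N^+(v)\cap X|>d(v)/2\},
\qquad X^\circ=X\setminus M(X).
\]
We use only two properties of \(M\). Both are immediate, the first because \(v\notin N^+(v)\).
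\begin{itemize}
\item[(M1)] If \(v\in M(X)\) and \(X\setminus\{v\}\subseteq Y\), then \(v\in M(Y)\).
\item[(M2)] If \(X\) and \(Y\) are disjoint, then so are \(M(X)\) and \(M(Y)\).
\end{itemize}
By (M1), the map \(M\) preserves inclusion, and whether \(v\in M(X)\) depends only on \(X\setminus\{v\}\). In particular, \(M(X^\circ)\subseteq M(X)\). Thus \(X^\circ\) is disjoint from \(M(X^\circ)\), which means that \(X^\circ\) is majority-stable.

\subsection{Sampling, recoloring and deletion}
We build a random majority-stable set \(S\) in three steps.
\begin{enumerate}
\item Give every vertex an \emph{initial color}, red or blue with equal probability. Declare it \emph{frozen} with probability \(3/4\), and \emph{free} otherwise. All these choices are independent. Let \(A\) be the set of frozen red vertices and \(B\) the set of frozen blue vertices.
\item Color the free vertices of \(M(A)\) blue and the free vertices of \(M(B)\) red; by (M2), these instructions do not conflict. Call all these vertices \emph{forced}, whether or not their color has changed. Every other vertex keeps its initial color. Let \(X\supseteq A\) and \(Y\supseteq B\) be the resulting red and blue classes.
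\item Independently of the first step, let \(S\) be \(X^\circ\), \(Y^\circ\) or \(A^\circ\), with respective probabilities \(3/8\), \(3/8\) and \(1/4\).
\end{enumerate}

\section{Survival probabilities}\label{sec:analysis}
We say that \(v\) \emph{survives} if \(v\in X^\circ\cup Y^\circ\). A vertex that is not forced might seem to be endangered by the recoloring of its outneighbors. However, they can only react to its color by moving away from that color.

\begin{lemma}[Survival under recoloring]\label{lem:survival}
Every vertex \(v\) satisfies
\[
\Pp(v\text{ survives})\ge\frac12+\frac12\,\Pp(v\text{ is forced}).
\]
\end{lemma}
\begin{proof}
Fix all the choices in the first step except the initial color of \(v\). By (M1), they determine whether \(v\) is forced. It suffices to show that \(v\) survives for both initial colors if it is forced, and for at least one otherwise.

Suppose that \(v\) is forced, say \(v\in M(A)\). Then \(v\in Y\). Since \(A\subseteq X\), we have \(v\in M(X)\), so \(v\notin M(Y)\) by (M2). Hence \(v\) survives. The case \(v\in M(B)\) is symmetric.

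Suppose now that \(v\) is not forced, so that it keeps its initial color. Write \(A,B,X,Y\) for the sets obtained when this color is red, and \(A',B',X',Y'\) for those obtained when it is blue. Then \(A'\subseteq A\) and \(B\subseteq B'\). We claim that
\begin{equation}\label{eq:switch}
X\setminus\{v\}\subseteq X'.
\end{equation}
Indeed, a frozen vertex \(u\ne v\) has the same color in both outcomes. A free vertex \(u\ne v\) belongs to \(X\) exactly when \(u\in M(B)\), or \(u\) is initially red and \(u\notin M(A)\). Either condition persists when \(B\) grows to \(B'\) and \(A\) shrinks to \(A'\). This proves~\eqref{eq:switch}.

If \(v\) fails to survive when it is red, then \(v\in M(X)\). By~\eqref{eq:switch} and (M1), we get \(v\in M(X')\), and then \(v\notin M(Y')\) by (M2). Thus \(v\) survives when it is blue.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Fix a vertex \(v\). The events \(v\in M(A)\) and \(v\in M(B)\) are disjoint by (M2), and by symmetry they have the same probability \(\varphi\). By (M1), they are independent of the two choices made at \(v\). Since \(v\) is free with probability \(1/4\) and lies in \(A\) with probability \(3/8\),
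\[
\Pp(v\text{ is forced})=\frac14\cdot2\varphi=\frac\varphi2,
\qquad
\Pp(v\in A^\circ)=\frac38(1-\varphi).
\]
The sets \(X^\circ\) and \(Y^\circ\) are disjoint, so Lemma~\ref{lem:survival} gives
\begin{equation}\label{eq:cancel}
\begin{aligned}
\Pp(v\in S)
&=\frac38\,\Pp(v\text{ survives})+\frac14\,\Pp(v\in A^\circ)\\
&\ge\frac38\left(\frac12+\frac\varphi4\right)+\frac14\cdot\frac38(1-\varphi)
=\frac9{32}.
\end{aligned}
\end{equation}
The weights \(\frac{32}{9}\Pp(S=I)\) on the majority-stable sets \(I\) therefore cover every vertex to weight at least one, and their sum is \(32/9\).
\end{proof}

\section{Concluding remarks}
The constants come from maximizing a quadratic. If vertices are frozen with probability \(2a\), and the three sets are returned with probabilities \(a,a,1-2a\), then~\eqref{eq:cancel} becomes
\[
\Pp(v\in S)\ge a\left(\frac12+(1-2a)\varphi\right)+(1-2a)\,a(1-\varphi)
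=\frac{3a}2-2a^2,
\]
which is largest at \(a=3/8\).

Since only (M1) and (M2) were used, Theorem~\ref{thm:general} remains true when the arcs carry nonnegative weights and each vertex of a majority-stable set may send at most half of its outgoing weight into that set.

The set \(S\) can be sampled in linear time. The randomized approximation algorithm of~\cite[Section~5.2 and Appendix~B]{BM} turns a polynomial-time sampler with inclusion probabilities at least \(1/U\) into an explicit fractional coloring within a factor \(2U/3+\varepsilon\) of the optimum. With our sampler, its ratio drops from \(523/210+\varepsilon\) to \(64/27+\varepsilon<2.371+\varepsilon\).

The bounds in~\cite{BM} for the special classes of tournaments and of digraphs with a cycle factor are below \(32/9\), and do not follow from Theorem~\ref{thm:general}. It remains open whether \(\chif(D)\le3\) always holds. Reaching that value would require a different distribution, since equality holds in~\eqref{eq:cancel} at any vertex whose only outneighbor is a sink.

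\end{document}
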